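\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In this note we give a short, self-contained proof of a theorem of Ampatzoglou and L\'eger: the kinetic wave equation of a quasilinear Schr\"odinger model with derivative loss $\beta$ is locally well-posed in weighted $L^\infty$ spaces if $\beta\leq\frac14$, and ill-posed if $\beta>\frac14$.

Both statements rest on a single trilinear bound, which is proved without any decomposition into frequency regimes. For ill-posedness we add a lower bound, obtained by integrating over a unit square.

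The full and the gain-only equations are treated together, with the same initial datum. No cancellation in the collision operator is used.
\end{abstract}

\title[On the ill-posedness threshold for kinetic wave equations]{On the ill-posedness threshold for kinetic wave equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}
Wave turbulence theory replaces a large system of weakly interacting waves by a kinetic equation for its spectrum. For the cubic Schr\"odinger equation, Y. Deng and Z. Hani justified this approximation, first on the kinetic time scale \cite{DH1} and then over the whole lifespan of the kinetic solution \cite{DH2}. Before attempting the same for other systems, one needs to know whether their kinetic equations have solutions at all.

I. Ampatzoglou and T. L\'eger \cite{AL} answered this question for a family of quasilinear Schr\"odinger models indexed by a derivative loss $\beta$. They showed that the local theory in weighted $L^\infty$ spaces holds up to $\beta=\frac14$ and fails beyond it. Our purpose is to derive their theorem from one upper bound and one lower bound, both elementary.

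\subsection{The model}
\subsubsection{Definition}
Fix $\beta\geq0$. The kinetic equation formally associated (see \cite{Na}) with the three-dimensional model
\[
i\partial_tu+\Delta u=|\nabla|^\beta\Big(\big||\nabla|^\beta u\big|^2\,|\nabla|^\beta u\Big)
\]
is $\partial_tf=\cC[f]$. Here $f=f(t,k)$ is real-valued, $k\in\R^3$, and $\cC=\cG-\cL$ is the difference of the gain and loss operators
\begin{equation}\label{gainloss}
\begin{aligned}
\cG[f](k_1)&:=\int K\,(f_2f_3f_4+f_1f_3f_4)\,d\mu,\\
\cL[f](k_1)&:=\int K\,(f_1f_2f_3+f_1f_2f_4)\,d\mu.
\end{aligned}
\end{equation}
We have set $f_j:=f(k_j)$, $\omega_j:=|k_j|^2$, $K:=(\omega_1\omega_2\omega_3\omega_4)^\beta$ and, for fixed $k_1$,
\[
d\mu:=\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,dk_2\,dk_3\,dk_4 .
\]
We study the full equation and the gain-only equation at once:
\begin{equation}\label{KWE}
\partial_tf=\cQ[f],\qquad f(0)=f^0,\qquad \cQ\in\{\cC,\cG\}.
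\end{equation}
The data belong to the Banach space $X_M:=\jb{k}^{-M}L^\infty(\R^3)$, with norm $\|f\|_M:=\|\jb{k}^Mf\|_{L^\infty}$, where $\jb{k}:=(1+|k|^2)^{1/2}$.

\subsubsection{Prior works}
The model is a three-dimensional version of the MMT equation \cite{MMT}, whose kinetic equation in dimension one is studied in \cite{GLZ}. For $\beta=0$, M. Escobedo and J.J.L. Vel\'azquez \cite{EV} developed the theory of isotropic weak solutions. Still for $\beta=0$, P. Germain, A. Ionescu and M.-B. Tran \cite{GIT} proved local well-posedness in weighted $L^\infty$ spaces for $M>2$; see \cite{AL3} for another proof, which covers weighted $L^r$ spaces. Isotropic measure solutions for $0<\beta\leq\frac34$ were recently constructed by S. Luo and J.-G. Liu \cite{LL}.

The threshold $\beta=\frac14$ was found in \cite{AL}. Well-posedness is deduced there from the collisional averaging lemmas of \cite{AL2}, through estimates for four trilinear operators. Ill-posedness is proved by passing to the isotropic equation and splitting the collision integral into four regions. The gain-only equation is handled by monotonicity. The full equation requires a second, oscillating datum, for which a main term is compared with five error terms, by means of an integration by parts and a cancellation between gain and loss.

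Closest to this note, besides \cite{AL}, is the work of X. Zhu \cite{Zhu} on the dispersion relations $|k|^a$, $1\leq a\leq5$. For $a=2$ it recovers the threshold $\frac14$ and identifies $M=4\beta+2$ as the critical decay rate. Its upper bounds come from a decomposition into frequency regimes, in some of which cancellations are used. Its counterexamples are built from frequency patches lying in different directions.

\subsection{Results}
\subsubsection{Statement}
As in \cite{AL}, a strong solution is a function in $C([0,T];X_M)$ that satisfies \eqref{KWE} in integral form, see Definition \ref{def:solution}.

\begin{theorem}\label{thm:main}
Let $\beta\geq0$, $M>4\beta+2$ and $\cQ\in\{\cC,\cG\}$.

If $\beta\leq\frac14$, then \eqref{KWE} is locally well-posed in $X_M$.

If $\beta>\frac14$, then \eqref{KWE} is ill-posed in $X_M$: there are smooth, radial, nonnegative data, of any prescribed positive norm, for which no strong solution exists on any time interval.
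\end{theorem}

The theorem of \cite{AL} concerns $0\leq\beta\leq1$ and $M>6$, with the further restriction $M>10$ for ill-posedness of the full equation. Since $4\beta+2\leq6$ for these $\beta$, it is contained in Theorem \ref{thm:main}. The exponent $4\beta+2$ is already in \cite{Zhu}. Our contribution is the proof, which has two steps.

First, every $f\in X_M$, isotropic or not, is dominated by a multiple of the isotropic weight $\jb{k}^{-M}$. The classical formula for the isotropic collision kernel therefore reduces all upper bounds to a double integral. Once the frequencies are sorted by size, one pointwise inequality controls this integral, for all four terms of \eqref{gainloss} and all $\beta$. It shows that $\cQ$ loses at most $\max\{4\beta-1,0\}$ powers of $k$.

Second, three of the four terms of \eqref{gainloss} contain the factor $f_1$. We use a datum that vanishes on a sequence of spherical shells. On these shells $\cC$ and $\cG$ coincide and reduce to one nonnegative integral, which shows that the loss of $4\beta-1$ powers does occur.

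Several ingredients come from earlier work. The isotropic kernel is classical \cite{ST,EV,ZSKN}, and we derive it only for completeness. It is used to estimate isotropic functions in weighted $L^\infty$ norms in \cite{CDG,AL}. Replacing $f$ by the weight is also the first step in \cite{GIT,Zhu}. From \cite{AL} we take the interaction of two high and two low frequencies that causes the growth, the modulation of the datum by a periodic function of $|k|^2$, and the use of continuity at $t=0$ to compare $\cQ[f(t)]$ with $\cQ[f^0]$. Choosing the support of the datum so as to suppress the loss terms is an idea that appears, with a different geometry, in \cite{Zhu}.

\subsubsection{Interpretation}
The next two remarks are not used in the proofs.

\begin{remark}
A wave of large frequency $k$ that scatters off waves of frequency $O(1)$ changes its energy $|k|^2$ by $O(1)$. This happens at the rate $|k|^{4\beta}\cdot|k|^{-1}$, where the first factor comes from $K$ and the second from $\mu$. Gaps of unit width in energy are refilled at the same rate. For $\beta>\frac14$ the rate is unbounded, and this is what conflicts with continuity in $X_M$ at $t=0$.
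\end{remark}

\begin{remark}
The condition $M>4\beta+2$ is needed for the integrals \eqref{gainloss} to converge on all of $X_M$. Indeed, for $f=\jb{k}^{-M}$ and fixed $k_1\neq0$, the integrands given by Lemma \ref{lem:iso} are of size $\omega_2^{2\beta-M/2}$ when $1\leq\omega_3\leq2$ and $\omega_2\to\infty$. For the full equation with $M\leq4\beta+2$ we refer to \cite{Zhu}.
\end{remark}

\subsection{Parametrization}
If we write $k_3=\frac{k_1+k_2}{2}+y$ and $k_4=\frac{k_1+k_2}{2}-y$, then $\omega_1+\omega_2-\omega_3-\omega_4=\frac12|k_1-k_2|^2-2|y|^2$. Polar coordinates in $y$ give the usual hard-sphere representation
\begin{equation}\label{param}
d\mu=\frac{|k_1-k_2|}{8}\,d\sigma\,dk_2,\qquad k_{3},k_4=\frac{k_1+k_2}{2}\pm\frac{|k_1-k_2|}{2}\,\sigma,\qquad\sigma\in\Sph^2,
\end{equation}
which may be taken as the definition of $\mu$. As is standard, the measure $d\mu\,dk_1$ is invariant under $k_1\leftrightarrow k_2$ and under $(k_1,k_2)\leftrightarrow(k_3,k_4)$. Hence changing $f$ on a null set changes $\cQ[f]$ only on a null set. We may thus assume that each $f\in X_M$ is Borel and satisfies $|f|\leq\|f\|_M\jb{k}^{-M}$ everywhere.

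\subsection{Outline of the paper}
Section \ref{sec:LWP} contains the trilinear bound, valid for every $\beta\geq0$, and the proof of well-posedness. Section \ref{sec:ill} contains the lower bound and the proof of ill-posedness. Theorem \ref{thm:main} is the combination of Theorems \ref{thm:LWP} and \ref{thm:ill}.

\subsection{Notations}
From now on $M>4\beta+2$, $\cQ\in\{\cC,\cG\}$, and
\[
w(k):=\jb{k}^{-M},\qquad\gamma:=\max\{4\beta-1,0\}.
\]
The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $\beta$ and $M$.

\section{Well-posedness for $0\leq\beta\leq\frac14$}\label{sec:LWP}

We compute $\mu$ on isotropic functions, deduce the trilinear bound, and then construct solutions. Only the last step uses $\beta\leq\frac14$.

\subsection{A preliminary identity}

\begin{lemma}\label{lem:iso}
Let $k_1\neq0$ and let $F\geq0$ be a Borel function of $(\omega_2,\omega_3,\omega_4)$. Then
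\begin{equation}\label{iso}
\int F\,d\mu=\pi^2\iint_{\omega_2,\omega_3,\omega_4\geq0}W F\,d\omega_2\,d\omega_3,\qquad W:=\min_{1\leq j\leq4}\sqrt{\frac{\omega_j}{\omega_1}},
\end{equation}
where $\omega_4=\omega_1+\omega_2-\omega_3$ on the right-hand side.
\end{lemma}

\begin{proof}
Put $E:=\omega_1+\omega_2$, $p:=|k_1+k_2|$ and $q:=|k_1-k_2|$, so that $p^2+q^2=2E$. Let $\varphi$ be the angle between $k_2$ and $k_1$, and $\theta$ the angle between $\sigma$ and $k_1+k_2$. By \eqref{param},
\[
p^2=E+2\sqrt{\omega_1\omega_2}\cos\varphi,\qquad\omega_3,\omega_4=\tfrac12(E\pm pq\cos\theta).
\]
We integrate out the two azimuthal angles, and replace $\theta$ by $\omega_3$ and then $\varphi$ by $p$. This gives
\[
d\sigma=\frac{4\pi}{pq}\,d\omega_3,\qquad dk_2=\frac{\pi p}{\sqrt{\omega_1}}\,dp\,d\omega_2,\qquad d\mu=\frac{\pi^2}{2\sqrt{\omega_1}}\,dp\,d\omega_2\,d\omega_3 .
\]
It remains to find the range of $p$. Since $p^2q^2=E^2-(p^2-E)^2$ and $(\omega_3-\omega_4)^2=E^2-4\omega_3\omega_4$, the constraints $|\cos\varphi|\leq1$ and $|\cos\theta|\leq1$ read
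\[
(p^2-E)^2\leq4\omega_1\omega_2,\qquad(p^2-E)^2\leq4\omega_3\omega_4 .
\]
The pairs $(\omega_1,\omega_2)$ and $(\omega_3,\omega_4)$ both have sum $E$. So the one with the smaller product, say $(\omega_i,\omega_l)$, contains the smallest of the four numbers. Thus $p$ runs from $|\sqrt{\omega_i}-\sqrt{\omega_l}|$ to $\sqrt{\omega_i}+\sqrt{\omega_l}$, an interval of length $2\min_j\sqrt{\omega_j}$.
\end{proof}

\subsection{Trilinear bound}

\begin{lemma}\label{lem:tri}
For every $\beta\geq0$, the integrals \eqref{gainloss} converge absolutely when $f\in X_M$ and $k_1\neq0$, and $\cQ$ maps $X_M$ to $X_{M-\gamma}$. Moreover there is $C_0=C_0(\beta,M)$ such that
\begin{equation}\label{lip}
\|\cQ[f]-\cQ[g]\|_{M-\gamma}\leq C_0R^2\|f-g\|_M\qquad\text{whenever }\|f\|_M,\|g\|_M\leq R .
\end{equation}
\end{lemma}

\begin{proof}
We have $|f_if_jf_l-g_ig_jg_l|\leq3R^2\|f-g\|_M\,w_iw_jw_l$, and $g=0$ is allowed. It is therefore enough to prove that
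\begin{equation}\label{weights}
\int KP\,d\mu\lesssim\jb{k_1}^{\gamma-M},
\end{equation}
where $P$ is the product of any three of $w_1,w_2,w_3,w_4$.

Let $r:=\jb{k_1}$, let $a\leq b\leq c$ be the numbers $\jb{k_2},\jb{k_3},\jb{k_4}$ in increasing order, and let $m:=\min\{r,a\}$. Because $k_1+k_2=k_3+k_4$, each of $r,a,b,c$ is at most the sum of the other three. In particular
\[
r\leq3c,\qquad c\leq3\max\{r,b\}.
\]
Now $P$ is one of $(rab)^{-M}$, $(rac)^{-M}$, $(rbc)^{-M}$, $(abc)^{-M}$, so the first inequality gives
\[
P\lesssim(rab)^{-M}.
\]
Multiplying the second by $m\leq\min\{r,b\}$ gives $cm\leq3rb$. As $m\leq a$, we get $cm^2\leq3rab$, whence
\[
K\leq(rabc)^{2\beta}\lesssim(rab/m)^{4\beta}.
\]
Finally $W\leq m/r$, since $x\mapsto x/\sqrt{1+x^2}$ is increasing. We multiply these three bounds and use $1\leq r/m\leq r$:
\begin{equation}\label{pointwise}
WKP\lesssim r^{-M}\Big(\frac rm\Big)^{4\beta-1}(ab)^{4\beta-M}\leq r^{\gamma-M}(ab)^{4\beta-M}.
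\end{equation}

The factor $(ab)^{4\beta-M}$ equals $\big((1+\omega_i)(1+\omega_j)\big)^{2\beta-M/2}$ for one of the three pairs $2\leq i<j\leq4$, so it is at most the sum over these pairs. For each pair $d\omega_2\,d\omega_3=d\omega_i\,d\omega_j$, because $\omega_4=\omega_1+\omega_2-\omega_3$. Hence \eqref{iso} and \eqref{pointwise} yield
\[
\int KP\,d\mu\lesssim r^{\gamma-M}\Big(\int_0^\infty(1+\omega)^{2\beta-M/2}\,d\omega\Big)^2 .
\]
The last integral is finite since $M>4\beta+2$, and \eqref{weights} follows.
\end{proof}

\subsection{Strong solutions}

\begin{definition}\label{def:solution}
Given $T>0$ and $f^0\in X_M$, a strong solution of \eqref{KWE} on $[0,T]$ is a function $f\in C([0,T];X_M)$ such that
\begin{equation}\label{duhamel}
f(t)=f^0+\int_0^t\cQ[f(s)]\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

By Lemma \ref{lem:tri} the integrand is continuous with values in $X_{M-\gamma}$. So for every $\beta$ the integral exists as a Riemann integral in that space, and it agrees with the integral taken pointwise almost everywhere.

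\begin{theorem}\label{thm:LWP}
Let $0\leq\beta\leq\frac14$, $R>0$ and $T:=(8C_0R^2)^{-1}$. If $\|f^0\|_M\leq R$, then \eqref{KWE} has a unique strong solution on $[0,T]$. The solutions $f,g$ issued from two such data satisfy
\[
\sup_{0\leq t\leq T}\|f(t)-g(t)\|_M\leq2\|f^0-g^0\|_M .
\]
\end{theorem}

\begin{proof}
Here $\gamma=0$. Let $B$ be the closed ball of radius $2R$ in $C([0,T];X_M)$. By \eqref{lip}, the right-hand side of \eqref{duhamel} is Lipschitz in $f\in B$ with constant $C_0(2R)^2T=\frac12$. It sends $0$ to $f^0$, hence $B$ into $B$. The contraction principle gives a solution, together with the stated dependence on the datum. Any two strong solutions with the same datum are bounded in $X_M$, so they coincide by \eqref{lip} and Gr\"onwall's inequality.
\end{proof}

\section{Ill-posedness for the full and gain-only equations if $\beta>\frac14$}\label{sec:ill}

In this section $\gamma=4\beta-1>0$. Fix a smooth $10$-periodic function $\chi:\R\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,6]$, and set
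\[
h(k):=\chi(|k|^2)\,\jb{k}^{-M}\in X_M .
\]

\begin{theorem}\label{thm:ill}
Let $\beta>\frac14$. For every $\lambda>0$ and every $T>0$, equation \eqref{KWE} has no strong solution on $[0,T]$ with datum $f^0=\lambda h$.
\end{theorem}

\subsection{Set-up}
We measure the tail of a function $g\in X_{M-\gamma}$ by the seminorm
\[
N(g):=\lim_{\rho\to\infty}\ \operatorname*{ess\,sup}_{|k|>\rho}\ \jb{k}^{M-\gamma}|g(k)| .
\]
It satisfies $N(g)\leq\|g\|_{M-\gamma}$, and it vanishes on $X_M$ because $\gamma>0$. We will show that $N(\cQ[h])>0$, whereas $N(\cQ[f^0])=0$ for the datum of any strong solution.

\subsection{Lower bound for $\cQ[h]$}
Suppose that $\omega_1\in[10n,10n+1]$ for some integer $n\geq1$. Then $h_1=0$, so that
\[
\cC[h](k_1)=\cG[h](k_1)=\int K\,h_2h_3h_4\,d\mu .
\]
The integrand is nonnegative. We apply \eqref{iso} and keep only the square $5\leq\omega_2\leq6$, $2\leq\omega_3\leq3$. On this square
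\[
\omega_4\in[\omega_1+2,\omega_1+4]\subset[10n+2,10n+5],
\]
so $\chi(\omega_2)=\chi(\omega_3)=\chi(\omega_4)=1$ and $h_2h_3h_4\gtrsim\jb{k_1}^{-M}$. Also $K\geq|k_1|^{4\beta}$ and $W\geq|k_1|^{-1}$ there. Therefore
\begin{equation}\label{lower}
\cQ[h](k_1)\gtrsim\jb{k_1}^{\gamma-M},
\end{equation}
uniformly in $n$. The shells $\{10n\leq|k_1|^2\leq10n+1\}$ have positive measure and go to infinity, so $N(\cQ[h])>0$.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Let $f$ be a strong solution on $[0,T]$ with an arbitrary datum $f^0\in X_M$, and let $R:=\sup_{[0,T]}\|f(t)\|_M$. For $0<t\leq T$ we rewrite \eqref{duhamel} as
\[
\cQ[f^0]=\frac{f(t)-f^0}{t}-\frac1t\int_0^t\big(\cQ[f(s)]-\cQ[f^0]\big)\,ds .
\]
The first term on the right lies in $X_M$, where $N$ vanishes. Applying \eqref{lip} to the second, we obtain
\[
N(\cQ[f^0])\leq C_0R^2\sup_{0\leq s\leq t}\|f(s)-f^0\|_M .
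\]
Letting $t\to0$ gives $N(\cQ[f^0])=0$. Since $N(\cQ[\lambda h])=\lambda^3N(\cQ[h])>0$, the datum $f^0$ cannot be $\lambda h$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We end with three complements.

\begin{remark}
Nonexistence is generic when $\beta>\frac14$. The proof excludes every datum in the set $U:=\{g\in X_M:N(\cQ[g])>0\}$, which is open by \eqref{lip}. In particular $U$ contains the strictly positive data $h+\varepsilon\jb{k}^{-M}$ for small $\varepsilon>0$. It is also dense. Indeed $\cQ$ is cubic, so for $g\in X_M$ and $\varepsilon>0$,
\[
6\varepsilon^3\cQ[h]=\cQ[g+3\varepsilon h]-3\cQ[g+2\varepsilon h]+3\cQ[g+\varepsilon h]-\cQ[g],
\]
and one of the four functions $g+j\varepsilon h$, $0\leq j\leq3$, must lie in $U$.
\end{remark}

\begin{remark}
For the full equation, our proof uses continuity in time, as does that of \cite{AL}. For the gain-only equation, the monotonicity argument of \cite{AL} removes this requirement. Any nonnegative measurable solution of \eqref{duhamel} with $\cQ=\cG$ and $f^0=\lambda h$ satisfies $f(t)\geq\lambda h$, hence $f(t)\geq t\lambda^3\cG[h]$. By \eqref{lower}, $f(t)\notin X_M$ for every $t>0$.
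\end{remark}

\begin{remark}
As in \cite{AL}, the result extends to the inhomogeneous equation $\partial_tf+k\cdot\nabla_xf=\cQ[f]$ in $\jb{k}^{-M}L^\infty_{x,k}$. Let $S(t)f(x,k):=f(x-tk,k)$. One asks that $S(-t)f(t)$ be continuous in this space and satisfy \eqref{duhamel} almost everywhere, with $\cQ$ replaced by $\cQ_s:=S(-s)\circ\cQ\circ S(s)$. Since $S(s)$ preserves the weighted norms, $\cQ_s$ obeys \eqref{lip} uniformly in $s$. Since $h$ does not depend on $x$, we have $\cQ_s[\lambda h]=\cQ[\lambda h]$. With these two facts the proofs of Theorems \ref{thm:LWP} and \ref{thm:ill} carry over, the latter with $f^0=\lambda h$.
\end{remark}

\end{document}
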